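# Weak square compactness via König's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marun proved that every weakly square compact cardinal is a strong limit, and deduced that an uncountable cardinal is weakly square compact if and only if it is weakly compact. We give a short, self-contained proof of the whole equivalence. One covering argument for trees yields both the strong limit property and the tree property, with no analysis of cardinal exponentiation.

## 1. Introduction

A space is *$\kappa$-compact* if every open cover has a subcover of size less than $\kappa$. An infinite cardinal $\kappa$ is *weakly square compact* if $X^2$ is $\kappa$-compact whenever $X$ is a $\kappa$-compact space of weight at most $\kappa$.

An uncountable cardinal $\kappa$ is *weakly compact* if it is regular, is a strong limit, and has the *tree property*: every tree of height $\kappa$ whose levels have size less than $\kappa$ has a branch meeting every level. See [3, Chapter 9] for other standard formulations.

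**Previous results.** Hajnal and Juhász [2] proved that weakly square compact cardinals are regular. They also proved that an uncountable $\kappa$ is weakly compact if squaring preserves $\kappa$-compactness for spaces of weight at most $2^\kappa$. Buhagiar and Džamonja [1, Theorem 5.1] proved that weak compactness and weak square compactness are equivalent for uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$. Marun [4, Section 2] removed this hypothesis by showing that every weakly square compact cardinal is a strong limit. We prove his theorem in the following form.

**Theorem 1.** *For an uncountable cardinal $\kappa$, the following are equivalent.*

- *(a) $\kappa$ is weakly compact.*
- *(b) The product of any two $\kappa$-compact spaces of weight at most $\kappa$ is $\kappa$-compact.*
- *(c) The square of every zero-dimensional Hausdorff $\kappa$-compact space of weight at most $\kappa$ is $\kappa$-compact.*

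Weak square compactness lies between (b) and (c), whether or not spaces are required to be Hausdorff. Since $\omega$ is a strong limit, it follows that every weakly square compact cardinal is a strong limit.

**What is new.** The contribution is the proof. The only earlier proof I know, in [4], quotes regularity from [2] and then takes four steps:

1. If $\kappa$ is not a strong limit, a minimization and a case analysis produce cardinals with $\mu^{<\theta}=\mu<\kappa\le\mu^\theta$.
2. These cardinals and the Löwenheim–Skolem theorem give a dense linear order of size $\kappa$ and smaller density.
3. The Sorgenfrey topology on such an order is hereditarily $\kappa$-compact, and after symmetrizing the order its square is not $\kappa$-compact.
4. With inaccessibility established, the tree property follows from the separate theorem of [1].

Theorem 2 below replaces all four steps. It turns any counterexample to König's lemma at $\kappa$ into two $\kappa$-compact spaces whose product is not $\kappa$-compact. The points of these spaces are just the nodes of the tree, so the weight bound is immediate, and no small dense set is needed. The proof of Theorem 1 uses no result from the references.

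**Sources of ideas.** Using the diagonal in the product of a right and a left topology goes back to Sorgenfrey [6]. Our topologies refine the coarse wedge topology (see [5]) by rays of the Kleene–Brouwer order or of its mirror image. Usuba [7] uses a different pair of topologies built from a tree, under CH, to study products of Lindelöf spaces. The subtree $S$ in Step 2 below is analogous to the set of "safe points" in the second half of [4], and it is counted by the usual pressing-down argument.

## 2. Two topologies on a tree

In this section $\kappa$ is regular and uncountable, and *small* means of size less than $\kappa$.

A *sequence tree* is a nonempty set $T$ of transfinite sequences of ordinals that is closed under initial segments. It is ordered by inclusion. A node is a *successor* or a *limit* according to its length; the root $\varnothing$ is neither. Immediate successors are called *children*. Call $T$ *locally small* if every chain is small and every node has a small set of children.

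If $t$ and $u$ are incomparable, they first disagree at some coordinate $\xi$. We say that $u$ is *right* of $t$ if $u(\xi)>t(\xi)$, and *left* of $t$ otherwise. Let $R(t)$ and $L(t)$ be the sets of nodes right and left of $t$, and put
$$
[t]=\{u\in T:t\subseteq u\},\qquad {\downarrow}t=\{u\in T:u\subseteq t\}.
$$
A *successor cone* is a set $[r]$ with $r$ a successor node. We use two immediate facts, which also hold with $L$ in place of $R$.

**(i)** If $s\subseteq t$, then $[s]\cap R(t)$ is a union of successor cones. Indeed, if $u$ belongs to this set and first disagrees with $t$ at $\xi$, then the set includes $[u{\restriction}(\xi+1)]$.

**(ii)** If $t\in{\downarrow}v\cup R(v)$, then $R(t)\subseteq R(v)$, as one sees by comparing first disagreements.

Let $T^+$ be $T$ with the topology generated by the successor cones, their complements, and the sets ${\downarrow}v\cup R(v)$ for $v\in T$. Define $T^-$ in the same way, using ${\downarrow}v\cup L(v)$.

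Both spaces have weight at most $|T|+\aleph_0$. Successor cones separate points: if $u\not\subseteq t$, then $u{\restriction}(\xi+1)\not\subseteq t$ for some $\xi\in\operatorname{dom}u$. So both spaces are Hausdorff. They are also zero-dimensional, since all the generators are clopen. For example, the complement of ${\downarrow}v\cup R(v)$ is $L(v)\cup([v]\setminus\{v\})$, a union of successor cones.

**Theorem 2.** *Let $T$ be a locally small sequence tree. Then $T^+$ and $T^-$ are $\kappa$-compact. If $T^+\times T^-$ is $\kappa$-compact, then $T$ is small.*

*Proof.* Steps 1 and 2 concern $T^+$. For $T^-$, exchange left and right.

**Step 1.** *Every neighbourhood of a limit node $t$ includes $[s]\cap R(t)$ for some $s\subsetneq t$.*

These sets decrease as $s$ grows, so it suffices to check the generators containing $t$.

- For a successor cone $[r]$, take $s=r$.
- For $T\setminus[r]$, take $s=\varnothing$ if $t\subseteq r$. Otherwise $t$ and $r$ disagree at some $\xi$, and we take $s=t{\restriction}(\xi+1)$.
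- For ${\downarrow}v\cup R(v)$, take $s=\varnothing$ and use (ii).

**Step 2.** *The space $T^+$ is $\kappa$-compact.*

Let $\mathcal U$ be an open cover. For each limit node $t$, use Step 1 to choose $f(t)\subsetneq t$ such that
$$
P_t=[f(t)]\cap R(t)
$$
is included in a member of $\mathcal U$. For each successor node $t$, let $f(t)$ be its parent. Put
$$
S=T\setminus\bigcup_{t\text{ limit}}P_t .
$$
By (i), $S$ contains the root and is closed under initial segments. In particular, $f$ maps $S\setminus\{\varnothing\}$ into $S$.

Any two limit nodes $t,u\in S$ with $f(t)=f(u)$ are comparable. Otherwise one is right of the other, say $u\in R(t)$, and then $u\in P_t$, contrary to $u\in S$. Thus, for each $s\in S$, the set $S\cap f^{-1}\{s\}$ consists of a chain together with some children of $s$, and so it is small.

Since $f$ decreases length, iterating it takes every node to the root in finitely many steps. By induction and regularity, for each $n<\omega$ the set of nodes of $S$ that take exactly $n$ steps is small. As $\kappa$ is regular and uncountable, $S$ is small.

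Every node outside $S$ extends a minimal node $r$ outside $S$. By (i), $r$ lies in a successor cone $[r']$ included in some $P_t$, and minimality forces $r'=r$. So $r$ is a child of a node of $S$, and $[r]$ is included in one member of $\mathcal U$. The set of such $r$ is small. Choosing one member of $\mathcal U$ for each such cone $[r]$, and one for each point of $S$, gives a small subcover.

**Step 3.** *If $T^+\times T^-$ is $\kappa$-compact, then $T$ is small.*

The diagonal $\Delta=\{(t,t):t\in T\}$ is closed, because successor cones separate points and are clopen in both factors. Hence $\Delta$ is $\kappa$-compact. It is covered by the open rectangles
$$
({\downarrow}t\cup R(t))\times({\downarrow}t\cup L(t)),\qquad t\in T,
$$
and the rectangle indexed by $t$ meets $\Delta$ exactly in $\{(u,u):u\subseteq t\}$. So $T$ is the union of a small family of chains ${\downarrow}t$, and is small. ∎

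## 3. Proof of Theorem 1

The implication (b) ⇒ (c) is trivial.

### (c) implies (a)

Since $X\times Y$ is a closed subspace of $(X\oplus Y)^2$, condition (c) gives:

> $(*)$ The product of two zero-dimensional Hausdorff $\kappa$-compact spaces of weight at most $\kappa$ is $\kappa$-compact.

*Regularity.* Suppose that $C\subseteq\kappa$ is cofinal and $|C|<\kappa$. Give $C$ the discrete topology. Let $Y=\kappa+1$, with the points below $\kappa$ isolated and the tails $(\gamma,\kappa]$ as basic neighbourhoods of $\kappa$. Each tail omits fewer than $\kappa$ points, so both spaces satisfy the hypotheses of $(*)$. But the sets
$$
\{\gamma\}\times(\gamma,\kappa]\quad\text{and}\quad\{(\gamma,\alpha)\}\qquad(\gamma\in C,\ \alpha\le\gamma)
$$
partition $C\times Y$ into $\kappa$ nonempty open sets, contradicting $(*)$. So $\kappa$ is regular.

*König's lemma at $\kappa$: every locally small sequence tree is small.* Otherwise, take $\kappa$ nodes of a counterexample together with their initial segments. They form a locally small tree $T$ of size exactly $\kappa$. By Theorem 2, the spaces $T^+$ and $T^-$ contradict $(*)$.

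*Strong limit.* For $\lambda<\kappa$, the tree of all binary sequences of length at most $\lambda$ is locally small, hence small. So $2^\lambda<\kappa$.

*Tree property.* Let $A$ be a tree of height $\kappa$ with small levels. We may assume that its elements are ordinals. Let $T$ consist of all $<_A$-increasing sequences $\langle a_\xi:\xi<\alpha\rangle$, with $\alpha<\kappa$, such that each $a_\xi$ lies on level $\xi$ of $A$. Then $T$ has nodes of every length below $\kappa$, so it is not small, and hence not locally small. Since each node has a small set of children, $T$ has a chain of size $\kappa$. The union of this chain enumerates a branch meeting every level of $A$.

### (a) implies (b)

This is a standard application of the tree property. Let $X$ and $Y$ be $\kappa$-compact spaces of weight at most $\kappa$, and suppose that $X\times Y$ is not $\kappa$-compact. Refining to basic rectangles, we obtain an open cover $\{U_\xi\times V_\xi:\xi<\kappa\}$ with no small subcover.

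Let $B$ be the tree of binary sequences $s$ of length less than $\kappa$ such that
$$
\bigcup_{s(\xi)=0}U_\xi\ne X\qquad\text{and}\qquad\bigcup_{s(\xi)=1}V_\xi\ne Y. \tag{1}
$$
Its levels are small because $\kappa$ is a strong limit. To see that level $\alpha<\kappa$ is nonempty, choose $(x,y)$ outside the first $\alpha$ rectangles. For $\xi<\alpha$, put $s(\xi)=0$ if $x\notin U_\xi$, and $s(\xi)=1$ otherwise. Then $x$ and $y$ witness (1).

By the tree property, there is $b:\kappa\to2$ all of whose proper initial segments lie in $B$. The sets $U_\xi$ with $b(\xi)=0$ do not cover $X$: otherwise a small subfamily would cover, and its indices would be bounded in $\kappa$, contradicting (1). Likewise, the sets $V_\xi$ with $b(\xi)=1$ do not cover $Y$. Choose $x$ missed by the first family and $y$ missed by the second. Then $(x,y)$ lies in no $U_\xi\times V_\xi$, a contradiction. ∎

## Appendix. Lindelöf trees

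This appendix is independent of the rest of the paper. The second half of [4] concerns the *fine wedge topology* on a tree, generated by the cones ${\uparrow}x$ and their complements. Marun proves the following for $\aleph_1$-trees. His argument becomes shorter, and applies to all trees, once one observes that the wedges at his safe points form a partition.

**Proposition.** *A tree is Lindelöf in the fine wedge topology if and only if each of its finitely splitting, downward closed subtrees is countable.*

*Proof.* Let $F$ assign to each node $x$ a finite set of its children, and let $W_x={\uparrow}x\setminus{\uparrow}F(x)$. A generator containing $x$ includes ${\uparrow}x$, except possibly for points in the cone of one child of $x$. So every open cover is refined by such a family of wedges.

Let $S_F$ be the set of $x$ such that $x\in{\uparrow}F(y)$ for all $y<x$. This is a finitely splitting, downward closed subtree. Every such subtree $S$ is included in some $S_F$: let $F(x)$ be the set of children of $x$ in $S$.

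The open sets $W_x$, for $x\in S_F$, partition the tree. They cover because, for any $u$, the least $x\le u$ with $u\in W_x$ belongs to $S_F$. They are disjoint because incomparable nodes have disjoint cones, and $x<x'$ in $S_F$ implies $W_{x'}\subseteq{\uparrow}F(x)$. Hence the tree is Lindelöf exactly when every $S_F$ is countable. ∎
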